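\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Char}{\mathrm{char}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Nm}{\mathrm{N}}

\newtheorem{theo}{Theorem}[section]
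\newtheorem{pr}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{df}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}
\newenvironment{pf}{\noindent\textsl{Proof.}}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\title{A SHORT PROOF OF THE ONE-VARIABLE MAIN CONJECTURE FOR IMAGINARY QUADRATIC FIELDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an imaginary quadratic field $k$, a split prime $p=\fp\bar\fp$, and an abelian extension $K_\infty/k$ which is finite over the $\Z_p$-extension ramified only at $\fp$.
We give a short proof of Vigui\'e's theorem comparing the characteristic ideals of the class group and of units modulo elliptic units in $K_\infty$.
A single congruence shows that elliptic units are divisible, up to a constant, by the characteristic element of the class group, for all characters at once.
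Equality then follows from the class number formula and Gillard's theorem $\mu=0$.
Neither the Iwasawa module of semi-local units nor the usual control theorem for global units is needed.
\end{abstract}

\section{Introduction.}

Throughout, $k\subset\mathbb{C}$ is an imaginary quadratic field and $p$ is a prime which splits in $k$ as $\fp\bar\fp$.
Write $k_\infty$ for the $\Z_p$-extension of $k$ ramified only at $\fp$, and fix an abelian extension $K_\infty/k$ containing $k_\infty$ with finite degree.
Split its Galois group as $G_\infty=G\times\Gamma$, with $G$ finite and $\Gamma\simeq\Z_p$ topologically generated by $\gamma$.
The fixed field of $\Gamma_n:=\Gamma^{p^n}$ is called $K_n$, and $G_n:=\Gal(K_n/k)$.
We put
\[\Lambda_0:=\Z_p[[\Gamma]],\qquad \Lambda:=\Lambda_0[G],\qquad \omega_n:=\gamma^{p^n}-1,\qquad R_n:=\Lambda/(\omega_n)=\Z_p[G_n].\]
Tensoring with $\Z_p$ the class group, the units and the elliptic units (Definition \ref{defell}) of $K_n$ gives $R_n$-modules $A_n$, $\cE_n$ and $\cC_n$, which we write additively.
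Their projective limits for the norm maps are $A_\infty$, $\cE_\infty$ and $\cC_\infty$.
The Iwasawa invariants $\lambda$ and $\mu$ are always taken over $\Lambda_0$.

For a character $\chi:G\to\mathbb{C}_p^\times$, let $\Z_p(\chi)$ be the ring generated over $\Z_p$ by its values.
For a $\Lambda$-module $Y$, put $Y_\chi:=\Z_p(\chi)\otimes_{\Z_p[G]}Y$.
Characteristic ideals over $\Lambda_\chi=\Z_p(\chi)[[\Gamma]]$ are denoted by $\Char$.
The ring $\Lambda[1/p]$ is the product of the principal ideal domains $\Lambda_\chi[1/p]$, with $\chi$ taken up to conjugacy.

Our purpose is a simpler proof of Theorem \ref{main} below, which is due to Vigui\'e \cite[Theorem 1.1]{V1}.
Rubin \cite{Ru88,Ru91} first treated the case where $p\nmid\#G$, by the method of Thaine \cite{Th} and Kolyvagin \cite{Ko}.
Greither \cite{Gr} showed how to remove this condition over $\Q$, and his argument was adapted to $k$ by Bley \cite{Bl}, by Vigui\'e \cite{V1,V2}, and for $p=2$ by M\"uller \cite{Mu}.
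A cohomological version in two variables, based on the general theory of Euler systems, is due to Johnson-Leung and Kings \cite{JK}.

We keep the classical plan, a divisibility followed by a count, and shorten both steps.
For the divisibility, we divide the valuation at an auxiliary prime, on a whole group of $S$-units, by an element of $R_n$ which is not a zero divisor.
The quotient is a homomorphism to $R_n$, and it selects the next prime.
The induction thus reduces to the congruence (\ref{key}).
This replaces the study of semi-local units, the control theorem for units, the pseudo-isomorphisms for $\chi$-quotients and Greither's lifting lemma \cite[Lemma 3.12]{Gr}, all of which are used in \cite{V1}.
For the count, we compute the index of one cyclic module of elliptic units as a ratio of covolumes.
This replaces the comparison of invariants in \cite[III.2.1]{dS} and the descent from ray class fields.

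Several ingredients are borrowed.
Propositions \ref{kolyvagin} and \ref{cebotarev} are variants of \cite[Propositions 2.2, 2.4 and Theorem 3.1]{Ru91}, proved here in full.
The use of ramification at $\bar\fp$ comes from \cite{Bl}.
Testing a unit against all homomorphisms to the group ring goes back to \cite{Ru87}.
Valuations on $S$-units serve as functionals in the Stark systems of \cite{MR}, and the class number formula is used directly, in the language of determinants, in \cite{JK}.

Beyond standard algebraic number theory and the basic theory of $\Z_p$-extensions, we quote three results, each of which also underlies \cite{V1}.
They are the classical formulas for elliptic units, Brumer's theorem, and, for assertion (i) only, Gillard's theorem.

\begin{theo}\label{main}
The $\Lambda_0$-modules $A_\infty$ and $\cE_\infty/\cC_\infty$ are finitely generated and torsion, and the following holds for every character $\chi$ of $G$.

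$\mathrm{(i)}$ For $p\geq5$, we have $\Char(A_{\infty,\chi})=\Char(\cE_\infty/\cC_\infty)_\chi$.

$\mathrm{(ii)}$ For $p\in\{2,3\}$, the ideal $\Char(A_{\infty,\chi})$ divides $\mathfrak{u}_\chi^{m_\chi}\Char(\cE_\infty/\cC_\infty)_\chi$ for some integer $m_\chi\geq0$. Here $\mathfrak{u}_\chi$ generates the maximal ideal of $\Z_p(\chi)$.
\end{theo}

\section{Ramification.}\label{ram}

By class field theory, the decomposition group $\cD_\fq\subseteq G_\infty$ of any prime $\fq$ of $k$ has finite index $r_\fq$.
The inertia group is open if $\fq=\fp$, and lies in $G$ otherwise.
So $K_\infty/K_0$ is unramified outside $\fp$.
Moreover, every rational prime has a place of $K_\infty$ above it with ramification index at most $2\#G$, so the group $\mu(K_\infty)$ of roots of unity is finite.
Hence, if $\bar\cE_n$ is $\cE_n$ modulo torsion,
\begin{equation}\label{modtors}
\cE_\infty=\varprojlim\bar\cE_n .
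\end{equation}

Let $k(\fm)$ be the ray class field modulo $\fm$, and $H:=k(1)$.
Fix an ideal $\ff$ prime to $\fp$ with $K_\infty\subseteq k(\ff\fp^\infty)$.
Adding finitely many primes to $\ff$, we arrange that the groups $\cD_\fq$ with $\fq\mid\ff$ generate $G_\infty$.
Then fix $m$ such that $\Gamma_m$ acts trivially on $\mu(K_\infty)$, lies in the inertia group of $\fp$, and lies in $\cD_\fq$ for all $\fq\mid\ff$.
We set
\[r:=\sum_{\fq\mid\ff}r_\fq,\qquad \nu_n:=\omega_n/\omega_m\quad(n\geq m).\]

Let $I\subseteq\Gal(\bar k/K_\infty)$ be the inertia group of a place above $\bar\fp$, and let $\varepsilon$ be the $p$-adic cyclotomic character.
Since $k_{\bar\fp}=\Q_p$ and $\bar\fp$ is finitely ramified in $K_\infty$, the group $\varepsilon(I)$ is open in $\Z_p^\times$.
We may therefore fix an integer $d\geq1$ and an element $\tau\in I$ such that
\begin{equation}\label{defd}
[H:k]\,[\Z_p^\times:\varepsilon(I)]\ \text{ divides }\ d,\qquad \varepsilon(\tau)=1+d .
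\end{equation}
If $L/K_n$ is unramified above $\bar\fp$, then $I$ fixes $L$, and so $d$ kills the $p$-power roots of unity of $L$.

\section{Elliptic units.}

Let $\fm$ be a nonzero proper ideal of $\cO_k$, and let $w_\fm$ count the roots of unity of $k$ congruent to $1$ modulo $\fm$.
For an integral ideal $\fa$ prime to $6\fm$, we abbreviate the value $\psi(1;\fm,\fa^{-1}\fm)\in k(\fm)^\times$ of Robert's function \cite{Ro90} to $\psi_\fa(\fm)$.
It is a unit outside $\fm$, and a global unit if $\fm$ has two distinct prime factors.
Write $\Fr_\fa$ for the Artin symbol of $\fa$ and $N(\fa)$ for its absolute norm.
For a prime $\fq\nmid\fa$ we have
\begin{equation}\label{norm}
\Nm_{k(\fm\fq)/k(\fm)}\psi_\fa(\fm\fq)^{w_\fm/w_{\fm\fq}}=
\begin{cases}\psi_\fa(\fm)&\text{if }\fq\mid\fm,\\ \psi_\fa(\fm)^{1-\Fr_\fq^{-1}}&\text{if }\fq\nmid\fm,\end{cases}
\end{equation}
and, if $\fq\nmid\fm$,
\begin{equation}\label{cong}
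\psi_\fa(\fm\fq)^{N(\fq)}\equiv\psi_\fa(\fm)\quad\text{modulo every prime above }\fq .
\end{equation}
See \cite[Corollaire 1.3]{Ro89}; we state (\ref{cong}) as in \cite[\S4]{OV1}.
If $w_\fm=1$ and $\xi$ is a complex character of $\Gal(k(\fm)/k)$, Kronecker's limit formula reads
\begin{equation}\label{kronecker}
\sum_{\sigma}\bar\xi(\sigma)\log|\psi_\fa(\fm)^\sigma|^2=-\bigl(N(\fa)-\xi(\Fr_\fa)\bigr)L'_\fm(0,\bar\xi),
\end{equation}
where $L_\fm$ has no Euler factors at the primes dividing $\fm$ (see \cite{St} or \cite[II.5.1]{dS}, together with \cite[Corollaire 1.3 (iii)]{Ro89}).

The group of elliptic units is that of \cite{V1}.

\begin{df}\label{defell}
Let $F/k$ be finite and abelian.
The group $C_F$ consists of the global units in the Galois module generated by the roots of unity of $F$ and all the elements
$\Nm_{k(\fm)/k(\fm)\cap F}\,\psi_\fa(\fm)=\Nm_{Fk(\fm)/F}\,\psi_\fa(\fm)$.
\end{df}

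\begin{rmq}\label{wone}
The generators with $w_\fm=1$ suffice.
Indeed $w_{\fm^j}=1$ for large $j$, and by (\ref{norm}) the generator attached to $(\fm,\fa)$ is a product of conjugates of the one attached to $(\fm^j,\fa)$.
\end{rmq}

\section{Euler systems.}

In this section $F:=K_n$, $h:=\#A_n$, and $M\geq h$ is a power of $p$.
A prime $\fl$ of $F$ is called \emph{auxiliary} if the prime $\ell$ of $k$ below it does not divide $6p$, splits completely in $FH$, and satisfies $N(\ell)\equiv1 \bmod p^2M$.
It always comes with a chosen element $\zeta_\ell$ of order $M$ in $(\cO_k/\ell)^\times$.
For $x\in F^\times$ prime to $\ell$, define $\log_\fl x\in\Z/M\Z$ by $x^{(N(\ell)-1)/M}\equiv\zeta_\ell^{\log_\fl x}\bmod\fl$.
We use the Galois-equivariant maps
\[v_\fl(x):=\sum_{g\in G_n}\ord_\fl(x^g)g^{-1}\in R_n,\qquad \varphi_\fl(x):=\sum_{g\in G_n}\log_\fl(x^g)g^{-1}\in R_n/MR_n,\]
extended by $\Z_p$-linearity.
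The first is defined for all $x\in F^\times$, and the part above $\ell$ of the divisor of $x$ is $v_\fl(x)\fl$.
Given auxiliary primes $\fl_1,\dots,\fl_s$ above distinct primes $\ell_1,\dots,\ell_s$, we put
\[U_i:=\Z_p\otimes\{x\in F^\times:\ x\text{ is a unit outside }\ell_1\cdots\ell_i\},\qquad U_0=\cE_n .\]

\begin{pr}\label{kolyvagin}
For each $c\in C_F$ there is a finite set $\Sigma$ of primes of $k$ with the following property.
Whenever $\ell_1,\dots,\ell_s\notin\Sigma$, there are $\kappa_i\in U_i$ with $\kappa_0=dc$ and
\[v_{\fl_i}(\kappa_i)\equiv\varphi_{\fl_i}(\kappa_{i-1})\pmod{M/h}\qquad(1\leq i\leq s).\]
\end{pr}

\begin{pf}
Put $\fs:=\ell_1\cdots\ell_s$.
For $\ell\mid\fs$, the extension $k(\ell)/H$ is cyclic, totally ramified above $\ell$, of degree $(N(\ell)-1)/\#\cO_k^\times$.
So it has a subextension $H_\ell/H$ of degree $M$.
For $\fr\mid\fs$, let $L_\fr$ be the compositum of $L_1:=FH$ with the $H_\ell$, $\ell\mid\fr$.
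Then $\Gal(L_\fs/L_1)$ is the direct product of the inertia groups of the primes $\ell\mid\fs$, each cyclic of order $M$.
By tame ramification, the inertia group of $\ell$ has a generator $\sigma_\ell$ such that, for a prime $\fL$ of $L_\fs$ above $\ell$,
\begin{equation}\label{tame}
\beta^{\sigma_\ell-1}\equiv\zeta_\ell^{-\ord_\fL\beta}\pmod\fL\qquad(\beta\in L_\fs^\times).
\end{equation}
As $L_\fs/k$ is abelian, the same $\sigma_\ell$ works for every $\fL$ above $\ell$.

Up to a root of unity, $c$ is a product of conjugates of generators with $w_\fm=1$ and of their inverses (Remark \ref{wone}).
Let $\Sigma$ consist of the primes dividing the ideals $\fm\fa$ which occur.
Let $x_\fr$ be the corresponding product formed with the elements $\Nm_{Fk(\fm\fr)/L_\fr}\psi_\fa(\fm\fr)$, using fixed extensions to $\bar k$ of the automorphisms involved.
Then $\Nm_{L_1/F}x_1$ is $c$ times a root of unity, $x_1$ is prime to $\fs$, and $x_\fr$ is a unit for $\fr\neq1$.
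For $\fr\ell\mid\fs$, the formulas (\ref{norm}) and (\ref{cong}) give
\begin{equation}\label{euler}
\Nm_{L_{\fr\ell}/L_\fr}x_{\fr\ell}=x_\fr^{1-\Fr_\ell^{-1}},\qquad x_{\fr\ell}^{N(\ell)}\equiv x_\fr^{(N(\ell)-1)/M}\pmod\fL .
\end{equation}
For the congruence, note that $L_{\fr\ell}\cap Fk(\fm\fr)=L_\fr$ by ramification at $\ell$, and that $[Fk(\fm\fr\ell):Fk(\fm\fr)]=N(\ell)-1$.
Thus $\Gal(Fk(\fm\fr\ell)/L_{\fr\ell})$ maps onto $\Gal(Fk(\fm\fr)/L_\fr)$ with kernel of order $(N(\ell)-1)/M$.

Let $D_\ell:=\sum_{j=1}^{M-1}j\sigma_\ell^j$, $D_\fr:=\prod_{\ell\mid\fr}D_\ell$ and $y_\fr:=x_\fr^{D_\fr}$.
Since $(\sigma_\ell-1)D_\ell=M-\sum_{j=0}^{M-1}\sigma_\ell^j$, we have
\begin{equation}\label{derivative}
y_{\fr\ell}^{\sigma_\ell-1}=x_{\fr\ell}^{MD_\fr}\,y_\fr^{\Fr_\ell^{-1}-1},\qquad\text{with }\Fr_\ell\in\Gal(L_\fr/L_1).
\end{equation}
By induction on $\fr$, it follows that for each $\sigma\in\Gal(L_\fr/L_1)$ we have $y_\fr^{\sigma-1}=z_\sigma^M$ with $z_\sigma$ a unit of $L_\fr$.
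Since $d$ kills the $M$-th roots of unity in $L_\fr$, the map $\sigma\mapsto z_\sigma^d$ is a well-defined cocycle.
Hilbert's Theorem 90 gives $\beta_\fr\in L_\fr^\times$ with $z_\sigma^d=\beta_\fr^{\sigma-1}$; we take $\beta_1=1$.
The ideal $(\beta_\fr)$ is invariant, so its part prime to $\fr$ comes from a fractional ideal $\fb_\fr$ of $L_1$.
Multiplying $\beta_\fr$ by an element of $L_1^\times$, we make $\fb_\fr$ prime to $\fs$.
Set $\eta_\fr:=y_\fr^d\beta_\fr^{-M}\in L_1^\times$.

By (\ref{derivative}) we have $\beta_{\fr\ell}^{\sigma_\ell-1}=x_{\fr\ell}^{dD_\fr}\beta_\fr^{\Fr_\ell^{-1}-1}$.
Raising this to the power $N(\ell)$ and using (\ref{tame}) and (\ref{euler}), we get
\[\zeta_\ell^{-\ord_\fL\beta_{\fr\ell}}\equiv y_\fr^{d(N(\ell)-1)/M}\beta_\fr^{1-N(\ell)}=\eta_\fr^{(N(\ell)-1)/M}\pmod\fL .\]
The exponent $-\ord_\fL\beta_{\fr\ell}$ is the valuation of $\eta_{\fr\ell}$ at the prime of $L_1$ below $\fL$, because the ramification index is $M$.
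Multiply these congruences over the primes of $L_1$ above a given conjugate of $\fl$, all of which have residue field $\cO_k/\ell$.
We obtain
\[v_\fl(\Nm_{L_1/F}\,\eta_{\fr\ell})\equiv\varphi_\fl(\Nm_{L_1/F}\,\eta_\fr)\pmod M.\]
Finally, for $\fr=\ell_1\cdots\ell_i$, choose $\alpha_i\in\Z_p\otimes F^\times$ whose divisor is $h$ times $\Nm_{L_1/F}\fb_\fr$, with $\alpha_0=0$.
This divisor is prime to $\fs$.
Hence the elements $\kappa_i:=\Nm_{L_1/F}\,\eta_\fr+(M/h)\alpha_i$ lie in $U_i$ and have the required properties.
\end{pf}

\begin{pr}\label{cebotarev}
Let $V\subset F^\times$ be the group of units outside a finite set of primes of $k$.
Let $\theta:V\to R_n$ be a $G_n$-homomorphism, and let $\fc\in d^2A_n$.
Then there are infinitely many auxiliary primes $\fl$ whose class in $A_n$ is $\fc$ and for which $\varphi_\fl\equiv d\theta\bmod M$ on $V$.
\end{pr}

\begin{pf}
Let $H_F$ be the Hilbert $p$-class field of $F$.
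The field $B:=H_FH(\mu_{p^2M})$ is abelian over $F$.
Each $g\in\Gal(\bar k/F(\mu_M))$ has a Kummer character $V\to\mu_M$, $u\mapsto(\sqrt[M]{u})^{g-1}$.
The characters which come from $\Gal(\bar k/B)$ are exactly those trivial on $V\cap(B^\times)^M$.

We claim that these include all $d$-th powers of characters $V\to\mu_M$; this is the argument of Sah's lemma.
Let $u=y^M\in V$ with $y\in B$, and put $z:=y^{1+d-\tau}$.
For $\sigma\in\Gal(B/F)$ we have $y^{\sigma-1}\in\mu_M$, so $z^{\sigma-1}=(y^{\sigma-1})^{1+d-\tau}=1$.
Thus $z\in F$ and $z^M=u^d$.
So $u^d\in V^M$, which proves the claim.

Write $\fc=d^2\fc'$, and let $g_0\in\Gal(\bar k/F)$ induce the Artin symbol of $\fc'$ on $H_F$.
The group $I$ fixes $H_FH$.
So by (\ref{defd}), some $g_1\in g_0^dI$ fixes $H(\mu_{p^\infty})$ and induces $d\fc'$.
Let $\zeta$ generate $\mu_M$, and let $f(u)$ be the coefficient of $1$ in $\theta(u)$.
By the claim, some $g\in g_1^d\,\Gal(\bar k/B)$ has Kummer character $u\mapsto\zeta^{df(u)}$.

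By \v Cebotarev's theorem, $g$ restricts to the Frobenius over $F$ of infinitely many primes $\fL$ of $B(\sqrt[M]V)$ for which $\fl:=\fL\cap F$ has absolute degree one.
Apart from finitely many, these $\fl$ are auxiliary, of class $\fc$.
With $\zeta_\ell:=\zeta\bmod\fL$, we have $\log_\fl u\equiv df(u)$ for all $u\in V$, that is, $\varphi_\fl\equiv d\theta$.
\end{pf}

\section{The ideal class group.}

We recall from \cite[\S13.3]{Wa} that $A_\infty$ is finitely generated and torsion over $\Lambda_0$, and that for $n\geq m$ the kernel of $A_\infty\to A_n$ lies in $\nu_nA_\infty$.
From the same source,
\begin{equation}\label{growth}
\begin{split}
\ord_p\#A_n&=\mu(A_\infty)p^n+\lambda(A_\infty)n+O(1),\\
\ord_p\#(Y/\nu_nY)&=\mu(Y)p^n+\lambda(Y)n+O(1),
\end{split}
\end{equation}
for any finitely generated torsion $\Lambda_0$-module $Y$ such that all the $Y/\nu_nY$ are finite.

By Brumer's theorem \cite{Br}, the image of $\cE_n$ in the pro-$p$ completion of the local units of $K_n$ above $\fp$ has $\Z_p$-rank $[K_n:k]-1$.
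By class field theory, the maximal abelian pro-$p$ extension of $K_n$ unramified outside $\fp$ is then finite over $K_\infty$.
Its Galois group over $K_\infty$ maps onto $A_\infty/\omega_nA_\infty$, so
\begin{equation}\label{brumer}
A_\infty/\omega_nA_\infty\ \text{ is finite for every }n.
\end{equation}

Fix generators $\fc_1,\dots,\fc_s$ of the $\Lambda$-module $d^2A_\infty$.
Put $Y_i:=\Lambda\fc_1+\dots+\Lambda\fc_i$, and let $J_i\subseteq\Lambda$ be the annihilator of $Y_i/Y_{i-1}$.
Choose $a_i\in J_i$ generating the ideal $J_i[1/p]$ of $\Lambda[1/p]$, and set $a:=a_1\cdots a_s$.
Then $A_\infty[1/p]$ is a successive extension of the modules $\Lambda[1/p]/(a_i)$, so
\begin{equation}\label{factors}
A_\infty[1/p]\ \text{ and }\ \Lambda[1/p]/(a)\ \text{ have the same composition factors.}
\end{equation}

\begin{lm}\label{relations}
There is an integer $t\geq1$ such that, for all $n\geq m$ and all $i$:

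$\mathrm{(i)}$ $a_i$ is invertible in $R_n[1/p]$;

$\mathrm{(ii)}$ if $x_1\fc_1+\dots+x_i\fc_i=0$ in $A_n$, with $x_j\in R_n$, then $tx_i\in a_iR_n$.
\end{lm}

\begin{pf}
By (\ref{brumer}), $\omega_n$ is surjective on the finite-dimensional $\Q_p$-vector space $A_\infty[1/p]$.
So it is bijective on every subquotient, which gives (i).

Let $b$ be a power of $p$ which kills $A_\infty/\omega_mA_\infty$, each $J_i/a_i\Lambda$, and the $p$-power torsion of each $A_\infty/Y_i$.
Lift the $x_j$ to $\Lambda$.
Then $x:=\sum x_j\fc_j$ lies in $\nu_nA_\infty$, so $bx=\omega_ny$ for some $y\in A_\infty$.
As $\omega_n$ is injective on $(A_\infty/Y_i)[1/p]$, we have $by\in Y_i$, say $by\in z\fc_i+Y_{i-1}$ with $z\in\Lambda$.
Therefore $b^2x_i-\omega_nz\in J_i$, and $t:=b^3$ satisfies (ii).
\end{pf}

\section{Global units.}

\begin{lm}\label{rank}
The $\Lambda_0$-module $\cE_\infty$ is finitely generated and torsion-free, of rank at most $\#G$.
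\end{lm}

\begin{pf}
Let $h_j$ be the class number of $K_j$.
For $n\geq j$, the image of the norm $\cE_n/\omega_j\cE_n\to\cE_j$ can be generated by $p^j\#G$ elements.
Its kernel is $H^1(K_n/K_j,\cO_{K_n}^\times)$, which embeds in the group of invariant ideals of $K_n$ modulo principal ideals of $K_j$.
That group is generated by the class group of $K_j$ and at most $r_\fp$ further elements.
So for all $N\geq1$,
\[\#\bigl(\cE_n/(p^N,\omega_j)\cE_n\bigr)\leq h_j\,p^{N(p^j\#G+r_\fp)} .\]
By compactness the same bound holds for $\cE_\infty$.
Hence $\cE_\infty$ is finitely generated, by Nakayama's lemma.
Letting $N$ grow, we see that its rank is at most $\#G+r_\fp/p^j$ for every $j$.

Suppose that $fx=0$, with $x=(x_n)\in\cE_\infty$ and $0\neq f\in\Lambda_0$.
Since $f$ has finitely many zeros, there is $j$ such that $f$ divides $\omega_j$ in every $\Q_p[\Gamma/\Gamma_n]$.
Then $\omega_jx=0$ by (\ref{modtors}).
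So for $n\geq j$ we have $x_n\in\cE_j$ and $x_n=px_{n+1}$, which forces $x=0$.
\end{pf}

Let $\fg\neq(1)$ divide $\ff$, and let $\fa\nmid6p\ff$ be a prime.
For large $j$, the unit $\Nm_{k(\ff\fp^j)/K_n}\psi_\fa(\fg\fp^j)$ is independent of $j$ by (\ref{norm}), and is a power of one of the generators in Definition \ref{defell}.
As $n$ varies, these units define an element $c_{\fg,\fa}\in\cC_\infty$.
We put $\delta_\fa:=N(\fa)-\Fr_\fa\in\Lambda$.
For the rest of this section we fix one such $\fa$, and write $\delta:=\delta_\fa$ and $c=(c_n):=c_{\ff,\fa}$.

For $n>m$, let $Z_n:=\Z[G_n]/(\nu_n)$.
Let $W_n$ be the image of $\cO_{K_n}^\times$ in $\R\otimes Z_n$ under the equivariant map $\Log(u):=\sum_{\sigma\in G_n}\log|u^\sigma|^2\sigma^{-1}$.

\begin{lm}\label{index}
The groups $Z_n\Log(c_n)\subseteq W_n$ are full lattices in $\R\otimes Z_n$, and
\[[W_n:Z_n\Log(c_n)]=\frac{h_n}{j_nh_m}\;p^{(n-m)(r-1)}\;\#(Z_n/\delta Z_n),\]
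where $j_n$ is a positive integer at most $\#\mu(K_\infty)$.
\end{lm}

\begin{pf}
Let $X_n$ be the augmentation ideal of $\Z[G_n]$.
In $\R\otimes X_n$, the lattice $\Log(\cO_{K_n}^\times)$ has covolume $\Reg_n$ relative to $X_n$, where $\Reg_n$ is the regulator of $K_n$.
The kernel of $\R\otimes X_n\to\R\otimes Z_n$ is the space of $\Gamma_m$-invariants, which $\nu_n$ identifies with $\R\otimes X_m$.
This kernel meets $X_n$ in $X_m$.
It meets $\Log(\cO_{K_n}^\times)$ in a lattice containing $\Log(\cO_{K_m}^\times)$ with index $j_n\leq\#\mu(K_\infty)$, as the map $u\mapsto u^{\omega_m}$ shows.
Also, the image of $X_n$ has index $p^{n-m}$ in $Z_n$.
So $W_n$ is a lattice of covolume $j_np^{n-m}\Reg_n/\Reg_m$ relative to $Z_n$.

Now let $\xi$ run through the characters of $G_n$ which do not factor through $G_m$.
The product of the functions $L_{\ff\fp}(\cdot,\xi)$ is the quotient of the zeta functions of $K_n$ and $K_m$, both without their Euler factors above $\ff\fp$.
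In $K_n/K_m$, the primes above $\fp$ are totally ramified and the $r$ primes above $\ff$ are inert.
So the order of this quotient at $0$ is the number of characters $\xi$.
Each factor vanishes at $0$, and the class number formula gives
\[\prod_\xi L'_{\ff\fp}(0,\xi)=\frac{h_n\Reg_n}{h_m\Reg_m}\,p^{(n-m)r}.\]
By (\ref{kronecker}), the covolume $\prod_\xi|\xi(\Log(c_n))|$ of $Z_n\Log(c_n)$ is this number times $\prod_\xi|\xi(\delta)|=\#(Z_n/\delta Z_n)$.
Dividing the two covolumes gives the index.
\end{pf}

\begin{pr}\label{count}
$\mathrm{(i)}$ The module $\cE_\infty[1/p]$ is free of rank one over $\Lambda[1/p]$, and $\cE_\infty/\cC_\infty$ is finitely generated and torsion over $\Lambda_0$.

$\mathrm{(ii)}$ If $\mu(A_\infty)=0$, then $\mu(\cE_\infty/\cC_\infty)=0$ and $\lambda(\cE_\infty/\cC_\infty)\leq\lambda(A_\infty)$.
\end{pr}

\begin{pf}
Consider the natural map $\pi_n:\cE_\infty/\nu_n\cE_\infty\to\Z_p\otimes W_n$.
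By Lemma \ref{index}, $\pi_n(c)$ generates a submodule of finite index isomorphic to $\Lambda/(\nu_n)$.
As $\bigcap_n\nu_n\Lambda=0$, we get $\Lambda c\simeq\Lambda$.
By Lemma \ref{rank}, $Q:=\cE_\infty/\Lambda c$ is therefore torsion, and each component of $\cE_\infty[1/p]$ is torsion-free of rank one over the principal ideal domain $\Lambda_\chi[1/p]$.
This proves (i).

Being torsion-free, $\cE_\infty$ embeds in $\Lambda_0^{\#G}$ with finite index.
So $\cE_\infty/\nu_n\cE_\infty$ has the same $\Z_p$-rank as $\Z_p\otimes W_n$, and its torsion subgroup has bounded order.
As $\pi_n$ has finite cokernel, its kernel has bounded order.
Lemma \ref{index} now gives
\[\ord_p\#(Q/\nu_nQ)\leq\ord_p\#A_n+(r-1)n+\ord_p\#\bigl(\Lambda/(\delta,\nu_n)\bigr)+O(1).\]
The module $\Lambda/(\delta)$ is killed by $N(\fa)^{\#G}-\Fr_\fa^{\#G}\in\Lambda_0$, which is prime to $p$ because $\Fr_\fa$ has infinite order.
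So its $\mu$-invariant is zero.
If $\mu(A_\infty)=0$, we conclude from (\ref{growth}) that
\begin{equation}\label{upper}
\mu(Q)=0,\qquad\lambda(Q)\leq\lambda(A_\infty)+\lambda(\Lambda/(\delta))+r-1 .
\end{equation}
To prove (ii), it is thus enough to show that
\begin{equation}\label{lower}
\lambda(\cC_\infty/\Lambda c)\geq\lambda(\Lambda/(\delta))+r-1 .
\end{equation}

Each continuous character $\rho:G_\infty\to\bar\Q_p^\times$ defines a maximal ideal of $\Lambda[1/p]$, whose local ring is a discrete valuation ring.
Let $l_\rho$ denote length over this ring, so that $\lambda=\sum_\rho l_\rho$ on torsion modules.
Let $S_\rho$ be the set of primes $\fq\mid\ff$ with $\rho(\cD_\fq)=1$, from which we omit one prime if $\rho=1$.
Then $\sum_\rho\#S_\rho=r-1$.

Fix $\rho$, and let $\fg$ be the part of $\ff$ prime to $S_\rho$.
Since the $\cD_\fq$ with $\fq\mid\ff$ generate $G_\infty$, we have $\fg\neq(1)$.
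The finite group $\Gal(k(\ff\fp^\infty)/k(\fg\fp^\infty))$ is generated by the inertia groups of the primes in $S_\rho$.
So the image $\mathcal{N}\in\Lambda$ of the sum of its elements satisfies $\rho(\mathcal{N})\neq0$.
Choose also a prime $\fb\nmid6p\ff$ with $\rho(\delta_\fb)\neq0$.
This is possible by \v Cebotarev's theorem, since $\delta_\fb$ tends to $d$ as $\Fr_\fb$ tends to $\tau$ on $K_\infty(\mu_{p^\infty})$.
We have $\delta_\fb c=\delta c_{\ff,\fb}$ by (\ref{kronecker}) and (\ref{modtors}).
Hence, by (\ref{norm}),
\[\mathcal{N}\delta_\fb\,c=\delta\prod_{\fq\in S_\rho}(1-\Fr_\fq^{-1})\,c_{\fg,\fb},\]
where $\Fr_\fq\in\cD_\fq$ is a Frobenius element.
Locally at $\rho$, the factor $\mathcal{N}\delta_\fb$ is a unit, no factor $1-\Fr_\fq^{-1}$ is a unit, and $\cC_\infty$ is free of rank one.
Therefore $l_\rho(\cC_\infty/\Lambda c)\geq l_\rho(\Lambda/(\delta))+\#S_\rho$.
Summing over $\rho$ gives (\ref{lower}).
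\end{pf}

\section{Proof of Theorem \ref{main}.}

We keep the elements $\fc_i$, $a_i$, $a$ and the integer $t$ of Lemma \ref{relations}, and put $e:=d(td)^s$.
We first show that
\begin{equation}\label{divisible}
e\,\cC_\infty\subseteq a\,\cE_\infty .
\end{equation}

Fix $n\geq m$, an elliptic unit $c\in C_{K_n}$, an $R_n$-linear map $\theta_0:\cE_n\to R_n$, and a power $M\geq h=\#A_n$ of $p$.
Let $\Sigma$ be the set attached to $c$ by Proposition \ref{kolyvagin}.
We construct successively auxiliary primes $\fl_i$ and $R_n$-linear maps $\theta_i:U_i\to R_n$, for $1\leq i\leq s$.

Given $\theta_{i-1}$, Proposition \ref{cebotarev} provides a prime $\fl_i$ of class $\fc_i$ in $A_n$, with $\ell_i\notin\Sigma\cup\{\ell_1,\dots,\ell_{i-1}\}$, such that $\varphi_{\fl_i}\equiv d\theta_{i-1}\bmod M$ on $U_{i-1}$.
The divisor of any $u\in U_i$ gives a relation $\sum_{j\leq i}v_{\fl_j}(u)\fc_j=0$ in $A_n$.
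So, by Lemma \ref{relations}, the formula
\[\theta_i:=t\,a_i^{-1}v_{\fl_i}\]
defines a linear map from $U_i$ to $R_n$.

Once all the primes are chosen, take the elements $\kappa_i$ of Proposition \ref{kolyvagin}.
They satisfy
\begin{equation}\label{key}
a_i\theta_i(\kappa_i)=t\,v_{\fl_i}(\kappa_i)\equiv t\,\varphi_{\fl_i}(\kappa_{i-1})\equiv td\,\theta_{i-1}(\kappa_{i-1})\pmod{M/h}.
\end{equation}
Hence $a\,\theta_s(\kappa_s)\equiv e\,\theta_0(c)\bmod M/h$.
As $M$ is arbitrary, $e\,\theta_0(c)\in aR_n$.

Every $\Z_p$-linear form $f:\cE_n\to\Z_p$ is the coefficient of $1$ in such a map $\theta_0$, namely $u\mapsto\sum_{g\in G_n}f(gu)g^{-1}$.
So all these forms are integral on the element $ea^{-1}c$ of $\cE_n[1/p]$, which therefore lies in $\bar\cE_n$.
Thus multiplication by $ea^{-1}$ maps $\cC_n$ into $\bar\cE_n$.
It commutes with the norm maps, and (\ref{divisible}) follows from (\ref{modtors}).

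By (\ref{divisible}) and Proposition \ref{count} (i), there is a surjection
\begin{equation}\label{onto}
(\cE_\infty/\cC_\infty)[1/p]\longrightarrow\Lambda[1/p]/(a).
\end{equation}
Taking $\chi$-components and using (\ref{factors}), we find that $\Char(A_{\infty,\chi})$ divides $\Char(\cE_\infty/\cC_\infty)_\chi$ in $\Lambda_\chi[1/p]$.
This holds for every $p$, and proves assertion (ii).

Suppose now that $p\geq5$.
Gillard's theorem \cite[Th\'eor\`eme 3.4]{Gi} states that the Galois group of the maximal abelian pro-$p$ extension of $K_\infty$ unramified outside $\fp$ has $\mu$-invariant zero.
As $A_\infty$ is a quotient of this group, $\mu(A_\infty)=0$.
The target of (\ref{onto}) has dimension $\lambda(A_\infty)$, so (\ref{onto}) is bijective by Proposition \ref{count} (ii).
The two characteristic ideals therefore agree in $\Lambda_\chi[1/p]$.
Moreover $A_\infty$ and $\cE_\infty/\cC_\infty$ both have $\mu=0$, so they and their $\chi$-quotients are finitely generated over $\Z_p$.
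Both ideals are thus prime to $\mathfrak{u}_\chi$, and they are equal.
This proves assertion (i).
\hfill$\square$

\medskip

The hypothesis $p\geq5$ served only to quote Gillard's theorem, which Oukhaba and Vigui\'e have extended to all $p$ \cite[Theorem 1.2]{OV2}.
With their result, the same proof gives the equality (i) for $p=2$ and $p=3$ as well.
For earlier treatments of these two primes, see \cite{V2} and \cite{Mu}.

\end{document}
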